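\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\VV}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathfrak N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\tA}{\widetilde A}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

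\begin{document}
\title[Arbitrary interactions and Cuntz--Pimsner algebras]{Uniqueness theorems for arbitrary interactions\\ and Cuntz--Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the uniqueness property for the crossed product by an arbitrary Exel interaction, and more generally for the covariance algebra of any generalized correspondence over any $C^*$-algebra $A$. The algebra $A$ detects ideals if and only if it detects gauge-invariant ideals and a natural family of Hilbert $A$-bimodules is aperiodic. Aperiodicity alone implies that the core detects ideals. There are parallel criteria for the ideal lattice and for simplicity.

For $C^*$-correspondences the condition on gauge-invariant ideals is automatic. We thus obtain necessary and sufficient conditions for the Cuntz--Krieger uniqueness theorem, for gauge invariance of all ideals, and for simplicity, valid for every Cuntz--Pimsner algebra. Actions of the free group show that for general interactions this condition cannot be dropped.
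\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interaction, in the sense of Exel \cite{Ex}, is a pair $(\VV,\HH)$ of positive maps on a $C^*$-algebra $A$ describing an evolution that may be irreversible in both directions of time. Its crossed product $C^*(A,\VV,\HH)$ is generated by $A$ and a partial isometry $s$ with $sas^*=\VV(a)ss^*$ and $s^*as=\HH(a)s^*s$. Kwa\'sniewski \cite{Kw} studied \emph{corner interactions}, those for which $\VV(A)$ and $\HH(A)$ are hereditary in $A$. They induce a partial homeomorphism $\widehat\VV$ of the spectrum $\widehat A$. By \cite[Theorem 2.20]{Kw}, topological freeness of $\widehat\VV$ implies the \emph{uniqueness property}: a representation of the crossed product is faithful as soon as it is faithful on $A$. The same theorem gives sufficient conditions for a description of the ideal lattice and for simplicity.

The corner case is now well understood. Kwa\'sniewski and Meyer proved that topological freeness is also necessary when $A$ is separable or of Type I \cite{KM}. Building on \cite{GU}, they recently showed that the fixed-point algebra of any faithful circle action detects ideals if and only if the inclusion is aperiodic \cite{KM26}. For a corner interaction the fixed-point algebra of the gauge action, called the \emph{core}, is $A$ itself. In general the core is much larger, and the problem is to find a criterion at the level of $A$.

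If one of the two ranges is hereditary, the crossed product is a Cuntz--Pimsner algebra. For these algebras Carlsen, Kwa\'sniewski and Ortega \cite{CKO} and Ery\"uzl\"u and Tomforde \cite{ET} gave sufficient conditions for uniqueness, and \cite{CKO} has an equivalence under a liminality hypothesis. Simplicity was characterized by Schweizer \cite{Sch} in a unital setting, and by Mukohara and Suzuki \cite{MS} for full, faithful, nondegenerate, countably generated correspondences over $\sigma$-unital algebras. If neither range is hereditary, the projections $ss^*$ and $s^*s$ need not commute, and the crossed product behaves like a full free product; see the example in \cite{Ex2}. We know of no general uniqueness theorem in that case.

This article has two aims.

The first is to remove every hypothesis on the interaction and to obtain equivalences. Call an ideal $I$ of $A$ \emph{reversible} if $Iss^*I\subset I$ and $Is^*sI\subset I$. Products of $s$, $s^*$, $ss^*$ and $s^*s$, with reversible ideals placed between the factors and at both ends, span Hilbert $A$-bimodules that we call \emph{paths}. The interaction is \emph{aperiodic} if all paths of nonzero degree satisfy Kishimoto's condition. This follows from topological freeness of the partial homeomorphisms of $\widehat A$ dual to these paths, and is equivalent to it when $A$ is separable or of Type I. We prove that
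\[
\text{$A$ detects ideals}\iff
\begin{cases}
\text{$A$ detects gauge-invariant ideals, and}\\
\text{the interaction is aperiodic,}
\end{cases}
\]
together with versions for the ideal lattice and for simplicity (Theorem \ref{main}). With no assumption on gauge-invariant ideals, we determine when the core detects ideals; aperiodicity always suffices (Theorem \ref{core}). All of this holds for Exel's generalized correspondences over arbitrary $C^*$-algebras. On the way we show that $A$ embeds into the covariance algebra, a question left open in \cite{Ex}.

The second aim is to see what the criterion says in two opposite situations.

$\bullet$ \emph{Cuntz--Pimsner algebras.} Here $A$ always detects gauge-invariant ideals, and the only obstruction to uniqueness is a periodic cycle without entrances. Theorem \ref{CP} extends Conditions (L) and (K) and the simplicity criterion from graphs to all $C^*$-correspondences, as equivalences. It needs neither the liminality in \cite{CKO} nor any of the hypotheses in \cite{MS}.

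$\bullet$ \emph{Free group actions.} Up to $2\times2$ matrices, every full crossed product of a unital algebra by $\F_2$ comes from an interaction. It follows that the literal extension of \cite[Theorem 2.20]{Kw} to all interactions is false (Proposition \ref{free}). In these examples our condition on gauge-invariant ideals amounts to equality of the full and reduced crossed products. We do not give a dynamical description of this condition when neither range is hereditary.

We start with a lemma on Hilbert bimodules that fail Kishimoto's condition. The general theory is in Section \ref{general}, and the two applications are in Section \ref{applications}.

\subsection{Preliminaries on periodic Hilbert bimodules}
Ideals are closed and two-sided. A product of subspaces means the closed linear span of the products. We write $\widetilde B$ for $B$ with a new unit adjoined, and $B_1^+$ for the set of positive elements of norm one. A subalgebra $B\subset C$ \emph{detects} a class of ideals if $L\cap B\ne0$ for every nonzero $L$ in the class. It \emph{separates} the class if $L\mapsto L\cap B$ is injective on it.

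Let $Y$ be a Hilbert bimodule over $B$, with inner products written as $xy^*$ and $x^*y$. Induction of representations gives a partial homeomorphism $\widehat Y\colon\widehat{Y^*Y}\to\widehat{YY^*}$ of $\widehat B$. Every closed sub-bimodule $W$ of $Y$ satisfies $W=WW^*Y$.

\begin{defn}
We call $Y$ \emph{periodic} if there are $y_0\in Y$, $\beta>0$ and a nonzero hereditary subalgebra $D\subset B$ such that
\begin{equation}\label{witness}
\|ay_0a\|\ge\beta\qquad\text{for all }a\in D_1^+.
\end{equation}
Otherwise $Y$ is \emph{aperiodic}, or satisfies Kishimoto's condition \cite{KM}. We call $Y$ \emph{trivial} if it is isomorphic to a nonzero ideal of $B$.
\end{defn}

A trivial bimodule is periodic, and its nonzero closed sub-bimodules are trivial. We use the following known results. Part i) is in \cite[Theorem 8.1]{KM}, part ii) is in \cite[Section 4]{KS}, and part iii) is in \cite[Section 9]{KM}.

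\begin{thm}\label{known}
Let $Y$ be a Hilbert bimodule over $B$. Let $C$ be a $C^*$-algebra with a circle action and spectral subspaces $C^n$, viewed as Hilbert bimodules over $C^0$.
\begin{itemize}
\item[i)] If $B$ has an essential ideal that is separable or of Type I, and $\widehat Y$ is the identity on a nonempty open set, then $Y$ is periodic.
\item[ii)] If $C^0$ does not detect ideals in $C$, then $C^n$ is periodic for some $n>0$.
\item[iii)] If $C$ has no nontrivial $\T$-invariant ideals and is not simple, then $C^n\cong C^0$ for some $n>0$.
\end{itemize}
\end{thm}

The algebra $B$ acts faithfully on its \emph{atomic space} $H=\bigoplus_{\pi\in\widehat B}H_\pi$, in which each class occurs once. A \emph{diagonal unitary} acts on each $H_\pi$ by a scalar. An \emph{atomic realization} of $Y$ is an embedding $Y\subset\B(H)$ under which the module actions and inner products become operator products. One obtains such a realization by choosing unitaries $Y\otimes_BH_\pi\to H_{\widehat Y(\pi)}$. Since $H$ is multiplicity free, in any atomic realization $YH_\pi=H_{\widehat Y(\pi)}$ for $\pi$ in the domain of $\widehat Y$, and $YH_\pi=0$ otherwise.

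The next lemma is a bimodule form of results on automorphisms from \cite{Ki,OP}. Its first assertion says that topological freeness implies aperiodicity, cf.\ \cite{KM20}.

\begin{lem}\label{phase}
Let $Y\subset\B(H)$ be an atomic realization, and assume \eqref{witness}. Then $\widehat Y$ fixes every $\pi$ with $\pi(D)\ne0$. For every $\varepsilon>0$ there are a diagonal unitary $w$ and a norm-one element $y\in Y$, leaving each $H_\pi$ invariant, such that $\|y-w|y|\|<\varepsilon$.
\end{lem}

\begin{proof}
We first show that for $z\in Y$ and a unit vector $\xi\in DH_\pi$,
\begin{equation}\label{excise}
\inf\{\|aza\|:a\in D_1^+\}\le|\langle z\xi,\xi\rangle|.
\end{equation}
The state of $D$ given by $\xi$ is pure. By \cite[Proposition 2.2]{AAP} there is a net $a_i\in D_1^+$ with $\|a_iha_i-\langle h\xi,\xi\rangle a_i^2\|\to0$ for $h\in D$. This persists for $h\in\widetilde B$. Indeed, Kadison's transitivity theorem gives a self-adjoint $e\in D$ with $e\xi=\xi$; then $\|(1-e)a_i\|\to0$, so we may replace $h$ by $ehe$. The vector $z\xi$ lies in a single summand of $H$. By transitivity again, there is a self-adjoint $b\in B$ with $b\xi=\xi$ and $bz\xi=\langle z\xi,\xi\rangle\xi$. Since $z^*b^2z\in B$,
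\[
\|a_iza_i\|\le\|a_i(1-b)\|\,\|z\|+\|bza_i\|\longrightarrow\|bz\xi\|=|\langle z\xi,\xi\rangle|.
\]
This proves \eqref{excise}.

We may assume $\|y_0\|=1$. When $\pi(D)\ne0$, let $\Sigma_\pi$ be the numerical range of the compression of $y_0$ to $DH_\pi$. It is a convex subset of the unit disc, and by \eqref{excise} its distance from $0$ is at least $\beta$. In particular $\widehat Y(\pi)=\pi$. The smallest closed sector with vertex $0$ containing $\Sigma_\pi$ has opening at most $2\arccos\beta$. Let $w_\pi\in\T$ lie on its counterclockwise edge, and let $\theta$ be the supremum of the openings. Put $w_\pi=1$ when $\pi(D)=0$.

Fix $0<\eta<\min\{\beta,1/2\}$, so that $\theta+\eta$ is less than a straight angle. Choose unit vectors $\xi,\xi'$ in one of the spaces $DH_\pi$ such that
\[
\zeta:=\langle y_0\xi,\xi\rangle/\langle y_0\xi',\xi'\rangle\quad\text{satisfies}\quad\theta-\eta\le\arg\zeta\le\theta.
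\]
Take $v\in D$ with $v\xi=\xi'$ and put $z=y_0-\zeta v^*y_0v$. Then $\langle z\xi,\xi\rangle=0$, so by \eqref{excise} there is $a\in D_1^+$ with $\|aza\|<\beta\sin\eta$. Replacing $a$ by $\delta^{-1}(a-1+\delta)_+$ for a small $\delta$, we get $|\langle z\psi,\psi\rangle|\le\beta\sin\eta$ for all unit vectors $\psi\in\overline{aH}$.

Now let $\pi$ be arbitrary and let $\psi\in\overline{aH_\pi}$ be a unit vector. Put $p=\langle y_0\psi,\psi\rangle\in\Sigma_\pi$ and $q=\langle y_0v\psi,v\psi\rangle\in[0,\infty)\Sigma_\pi$. We have $|p-\zeta q|\le|p|\sin\eta$. Hence $q\neq0$, and the angle $\arg(p/q)\in[-\theta,\theta]$ is at least $\theta-2\eta$. Both $p$ and $q$ lie in a sector of opening at most $\theta$, so $|\arg(p/w_\pi)|\le2\eta$.

Put $y=ay_0a/\|ay_0a\|$ and $T=w^*y$. Both preserve each $H_\pi$. By the last paragraph, $\re T\ge0$ and $\|\im T\|\le2\eta$. Therefore $\|y^*y-(\re T)^2\|\le4\eta$, which gives $\||y|-\re T\|\le2\sqrt\eta$. Thus $\|y-w|y|\|\le2\eta+2\sqrt\eta$.
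\end{proof}

\section{General interactions and their crossed products}\label{general}

In this section we attach paths to a generalized correspondence and show that periodic paths produce ideals that $A$ does not detect. We then trace periodicity over the core back to paths, and combine the two steps in Theorems \ref{core} and \ref{main}.

\subsection{Generalized correspondences and covariance algebras}
Let $A$ be a nonzero $C^*$-algebra. A \emph{generalized correspondence} over $A$ \cite[Section 7]{Ex} is an equivalence bimodule $X$ between $C^*$-algebras $K_+=XX^*$ and $K_-=X^*X$, together with homomorphisms $\lambda_\pm\colon A\to M(K_\pm)$. These make $X$ an $A$-bimodule; they may be degenerate. As part of the data we fix ideals
\begin{equation}\label{ideals}
J_\pm\subset\lambda_\pm^{-1}(K_\pm)\cap(\ker\lambda_\pm)^\perp .
\end{equation}

A representation of $X$ in a $C^*$-algebra consists of a homomorphism $\pi$ on $A$ and an $A$-bimodule map $t$ on $X$ with $t(xy^*z)=t(x)t(y)^*t(z)$. It induces homomorphisms $\pi_\pm$ on $K_\pm$ by $\pi_+(xy^*)=t(x)t(y)^*$ and $\pi_-(x^*y)=t(x)^*t(y)$. It is \emph{covariant} if $\pi=\pi_\pm\circ\lambda_\pm$ on $J_\pm$.

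Let $\OO$ be the universal $C^*$-algebra for covariant representations. When equality holds in \eqref{ideals}, this is Exel's covariance algebra. The gauge action $\gamma$ fixes $A$ and multiplies $X$ by $z\in\T$. Its spectral subspaces are denoted by $\OO^n$, and $\FF:=\OO^0$ is the core. The following observation is immediate from the definition:
\begin{equation}\label{twist}
\begin{gathered}
\text{if $(\pi,t)$ is covariant and $u,v$ are unitaries commuting with $\pi(A)$,}\\
\text{then $(\pi,ut(\cdot)v)$ is covariant.}
\end{gathered}
\end{equation}

An \emph{interaction} over a unital algebra $A$ is a pair of positive maps with $\VV\HH\VV=\VV$ and $\HH\VV\HH=\HH$, such that $\HH(A)$ lies in the multiplicative domain of $\VV$, and $\VV(A)$ in that of $\HH$. Its generalized correspondence \cite[Section 5]{Ex} is $X=AsA$, where
\[
(asb)(csd)^*(esf)=a\VV(bd^*)\,s\,\HH(c^*e)f.
\]
Here $K_+=Ass^*A$ and $K_-=As^*sA$ are the reduced basic constructions for the conditional expectations $\VV\HH$ and $\HH\VV$. The crossed product $C^*(A,\VV,\HH)$ is $\OO$, with equality in \eqref{ideals}.

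Return to a general $X$. By \eqref{ideals}, the map $a\mapsto(a+J_\pm,\lambda_\pm(a))$ embeds $\tA$ unitally into $\tA/J_\pm\oplus M(K_\pm)$. There $\tA\cap K_\pm=J_\pm$, and we can form the unital $C^*$-algebra
\[
\LL=\begin{pmatrix}\tA+K_+&X\\X^*&\tA+K_-\end{pmatrix}\supset\tA\oplus\tA .
\]
The next proof uses the $2\times2$ matrix device that relates HNN extensions to amalgamated free products, cf.\ \cite{Ue}.

\begin{prop}\label{extension}
Let $\tA\oplus\tA\subset\LL_0\subset\LL$ be a $C^*$-subalgebra, and let $\pi$ be a unital representation of $\tA$ on $H$. Let $\sigma\colon\LL_0\to M_2(\B(H))$ be a faithful representation extending $\pi\oplus\pi$. Then there is a covariant representation $(\pi,t)$ in a $C^*$-algebra $Z\supset\B(H)$ such that $\left(\begin{smallmatrix}\pi_+&t\\t^*&\pi_-\end{smallmatrix}\right)$, together with $\pi\oplus\pi$, defines an embedding $\LL\to M_2(Z)$ extending $\sigma$.

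In particular, $A$, $X$ and $K_\pm$ embed into $\OO$, and $A\cap K_\pm=J_\pm$ there.
\end{prop}

\begin{proof}
The full free product of $\LL$ and $M_2(\B(H))$ amalgamated over $\LL_0$ contains both algebras \cite[Theorem 3.1]{Bl}. It contains $M_2$ unitally, so it has the form $M_2(Z)$ with $Z\supset\B(H)$. The embedding of $\LL$ preserves the two diagonal matrix units, so it acts entrywise. Its entries form the required representation. For the last assertion take $\LL_0=\tA\oplus\tA$ and any faithful $\pi$.
\end{proof}

From now on we regard $A$, $X$ and $K_\pm$ as subspaces of $\OO$.

\subsection{Reversible ideals and paths}

\begin{defn}
An ideal $I$ of $A$ is \emph{reversible} if $IK_+I\subset I$ and $IK_-I\subset I$. A \emph{path} is a space
\begin{equation}\label{path}
W=I_0Z_1I_1Z_2\cdots Z_mI_m,\qquad Z_i\in\{X,X^*,K_+,K_-\},
\end{equation}
where $m\ge1$ and the ideals $I_i$ are reversible. Its \emph{degree} is the number of factors $X$ minus the number of factors $X^*$.
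\end{defn}

Each \emph{step} $Y_i=I_{i-1}Z_iI_i$ satisfies $Y_iY_i^*\subset I_{i-1}$ and $Y_i^*Y_i\subset I_i$. So the steps are Hilbert $A$-bimodules, and $W\cong Y_1\otimes_A\dots\otimes_AY_m$. Reversible ideals and steps can be computed in $\LL$. Thus the following definition requires no knowledge of $\OO$.

\begin{defn}
We say that $X$ is \emph{aperiodic} if every path of nonzero degree is an aperiodic Hilbert bimodule. We say that $X$ is \emph{topologically free} if, for every such path $W$, the fixed-point set of $\widehat W$ has empty interior in $\widehat A$.
\end{defn}

\begin{rem}\label{TF}
By Lemma \ref{phase}, topological freeness implies aperiodicity. By Theorem \ref{known} i), they are equivalent if $A$ has an essential ideal that is separable or of Type I.

For a corner interaction $K_\pm\subset A=\FF$, so all ideals are reversible. For $n>0$ the space $X^n$ is a path, and it contains every path of degree $n$. Our topological freeness is then that of $\widehat\VV$, by \cite[Proposition 2.19]{Kw}.
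\end{rem}

We call a path $W$ \emph{isolated} if the ideal $WW^*$ of $A$ is a hereditary subalgebra of $\FF$.

\subsection{Ideals produced by periodic paths}
Let $H$ be the atomic space of $\tA$. Let $I_\infty$ be the closed sum of all reversible ideals, and put
\[
P=I_\infty\oplus I_\infty,\qquad\LL_0=(\tA\oplus\tA)+P\LL P.
\]

\begin{lem}\label{atomic}
The representation of $\tA\oplus\tA$ on $H\oplus H$ extends to a faithful representation $\sigma$ of $\LL_0$.
\end{lem}

\begin{proof}
It suffices to show that the atomic space of $\LL_0$ is also the atomic space of $\tA\oplus\tA$. The space $P\LL P$ is an ideal of $\LL_0$, and the quotient is $(\tA\oplus\tA)/P$. This accounts exactly once for each irreducible representation of $\tA\oplus\tA$ that vanishes on $P$.

Every other irreducible representation $\tau$ of $\LL_0$ is nondegenerate on $P$. Now $P$ is the closed sum of ideals $I$ of $\tA\oplus\tA$ that are hereditary in $\LL_0$. For each such $I$, the space $\tau(I)H_\tau$ is zero or irreducible for $I$, and restriction to it is a bijection from $\{\tau:\tau(I)\ne0\}$ onto $\widehat I$, see \cite[4.1.9]{Pe}. The spaces $\tau(I)H_\tau$ span $H_\tau$. Hence $H_\tau$ is a direct sum of irreducible representations of $P$, and each element of $\widehat P$ occurs in exactly one $H_\tau$, exactly once.
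\end{proof}

\begin{prop}\label{necessity}
If some path $W$ of nonzero degree is periodic, then $A$ does not detect ideals in $\OO$. If $W$ is also isolated, then neither does $\FF$.
\end{prop}

\begin{proof}
Write $W$ as in \eqref{path}, with steps $Y_1,\dots,Y_m$ and degree $n\ne0$. For a diagonal unitary $u=(u_\pi)$ on $H$, apply Proposition \ref{extension} to $\Ad(u\oplus1)\circ\sigma$. We get a homomorphism $\rho_u$ on $\OO$ that is faithful on $A$ and maps every step into $\B(H)$. For $x\in Y_i$, the operator $\rho_u(x)$ equals
\[
u\rho_1(x),\qquad\rho_1(x)u^*,\qquad u\rho_1(x)u^*,\qquad\rho_1(x),
\]
according as $Z_i$ is $X$, $X^*$, $K_+$ or $K_-$. Also, $\rho_1$ gives atomic realizations of the steps and of $W$, viewed as bimodules over $\tA$.

For $\pi$ in the domain of $\widehat W$ put $\pi_m=\pi$ and $\pi_{i-1}=\widehat Y_i(\pi_i)$. Then
\[
\rho_u(y)|_{H_\pi}=\chi_\pi(u)\,\rho_1(y)|_{H_\pi},\qquad y\in W,
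\]
where $\chi_\pi$ is a Laurent monomial in $u_{\pi_0},\dots,u_{\pi_m}$. Its total degree is $n$, so it is not constant. The maps $\pi\mapsto\pi_i$ are injective, so each variable occurs in at most $m+1$ of these monomials.

Put $\delta=1/(m+1)$ and $\varepsilon=(1-\cos\delta)/2$. Let $y\in W$ and $w$ be given by Lemma \ref{phase} for the realization $\rho_1$. We claim that $u$ can be chosen so that
\begin{equation}\label{gap}
\re(w_\pi\chi_\pi(u))\le\cos\delta\qquad\text{for all $\pi$ in the domain of $\widehat W$.}
\end{equation}
Well-order the variables, and assign each monomial to the last variable that occurs in it with nonzero exponent. Choose the values by transfinite recursion. At each stage at most $m+1$ monomials are assigned to the current variable, and their other variables are already fixed. The values violating \eqref{gap} for one of them form a set of normalized Haar measure less than $\delta$. So an admissible value exists, and the claim follows.

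For this $u$ we have $\re\rho_u(y)\le\cos\delta+\varepsilon=1-\varepsilon$. Hence $\rho_u$ annihilates $c:=(\re y-1+\varepsilon)_+$. On the other hand, the numerical radius of $\rho_1(y)$ exceeds $1-\varepsilon$. So for some $\zeta\in\T$ the spectrum of $\re(\zeta y)$ meets $(1-\varepsilon,1]$. As $n\ne0$, we have $\zeta y=\gamma_z(y)$ for some $z$, and therefore $c\ne0$. The ideal $L$ generated by $c$ is nonzero, and $L\cap A=0$.

Suppose that $I=WW^*$ is hereditary in $\FF$ and that $0\ne x\in L\cap\FF$. Since $L\subset\OO I\OO$, there are $j\in\Z$ and $b\in\OO^jI$ with $xb\ne0$. Then $b^*x^*xb$ is a nonzero element of $L\cap I\FF I=L\cap I$, which is impossible.
\end{proof}

\subsection{Hereditary subalgebras of amalgams}
For the converse we need a way to find ideals of $A$ that are hereditary in the core. It rests on the following property of full amalgamated free products.

Let a $C^*$-algebra $\CC$ be generated by subalgebras $\cA_0,\cA_1$, and let $R\subset\cA_0\cap\cA_1$ be a subalgebra containing an approximate unit of $\CC$. Read the indices of $\cA_i$ modulo $2$, and assume:
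\begin{itemize}
\item[(T)] for each $i$, each nondegenerate representation $\rho$ of $\CC$ and each unitary $U\in\rho(R)'$, some representation of $\CC$ equals $\Ad U\circ\rho$ on $\cA_i$ and $\rho$ on $\cA_{i-1}$.
\end{itemize}

\begin{lem}\label{amalgam}
Let $G\subset\cA_0$ and $F\subset\cA_i$ be hereditary subalgebras of $\CC$ with $F\CC G\ne0$. Then there are $r\ge0$, with $r\equiv i\pmod 2$, and ideals $N_1,\dots,N_r$ of $R$, hereditary in $\CC$ and contained in $\CC G\CC$, such that
\[
F\cA_rN_r\cA_{r-1}\cdots\cA_1N_1\cA_0G\ne0.
\]
\end{lem}

\begin{proof}
We use induction on the least $k\ge0$ with $k\equiv i$ and $F\cA_k\cdots\cA_0G\ne0$. If $k=0$ there is nothing to prove, so let $k\ge1$.

Let $\CC$ act on $H$ by its universal representation, so that $R''\cap\CC=R$. Let $P_j$ be the projection onto $\cA_j\cdots\cA_0GH$, and put $P_{-1}=0$. These projections increase, and $P_j$ commutes with $\cA_j$. Each $P_j$ is open, being the support of a closed right ideal. Put $Q=P_{k-1}-P_{k-2}\in R'$. We claim that
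\begin{equation}\label{rigid}
Qu^*auQ=QaQ\qquad\text{for all $a\in\cA_k''$ and all unitaries $u\in R'$.}
\end{equation}

Apply (T) to the diagonal representation on $H\oplus H$ and the symmetry
\[
U=\begin{pmatrix}1-Q&Qu^*\\uQ&1-uQu^*\end{pmatrix}.
\]
We get $\rho'$ with $\rho'(a)=U(a\oplus a)U$ on $\cA_k$ and $\rho'(a)=a\oplus a$ on $\cA_{k-1}$. Let $\iota\xi=\xi\oplus0$. Then $\rho'(a)\iota\xi=\iota a\xi$ whenever $a\in\cA_{k-1}$. The same holds for $a\in\cA_k$ and $\xi\in P_{k-2}H$, because this space is $\cA_k$-invariant and $U$ fixes $\iota P_{k-2}H$ pointwise. It follows that
\[
\rho'(c)\iota\xi=\iota c\xi\qquad\text{for }c\in\cA_{k-1}\cdots\cA_0G,\quad\xi\in GH.
\]
In particular this holds for $c\in G$. For two such pairs $(c,\xi)$, $(c',\xi')$ and $a\in\cA_k$, heredity gives $c'^*ac\in G$. Hence
\[
\langle ac\xi,c'\xi'\rangle=\langle\rho'(c'^*ac)\iota\xi,\iota\xi'\rangle=\langle\rho'(a)\iota c\xi,\iota c'\xi'\rangle.
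\]
So $a$ and $\iota^*\rho'(a)\iota$ have the same compression to $P_{k-1}H$. Since $U\iota\eta=0\oplus u\eta$ for $\eta\in QH$, we obtain \eqref{rigid} for $a\in\cA_k$, and then for $a\in\cA_k''$.

The ideal $F_1=\cA_kF\cA_k$ of $\cA_k$ is hereditary in $\CC$. Its open support projection $e$ is central in $\cA_k''$, so $e\in R'$. By the choice of $k$, we have $eP_{k-2}=0$ and $eP_{k-1}\ne0$. Differentiating \eqref{rigid} along one-parameter unitary groups gives $Q(eT-Te)Q=0$ for all $T\in R'$. With $T=(1-Q)eQ$ this reads $T^*T=0$. Thus $e$ commutes with $Q$ and with $P_{k-1}$. A product of commuting open projections is open \cite[Theorem II.7]{Ak}, so
\[
q:=eQ=eP_{k-1}
\]
is the support of a nonzero hereditary subalgebra $N=\CC\cap q\CC''q$ of $\CC$. We have $N\subset F_1\subset\cA_k$ and $N\subset\CC G\CC$.

Let $u\in R'$ be unitary. As $q\in\cA_k''$ and $q\le Q$, equation \eqref{rigid} gives $qu^*quq=q$, that is, $(1-q)uq=0$. The same holds for $u^*$, so $u$ commutes with $q$. For $a\in N$, equation \eqref{rigid} now gives $u^*au=qu^*auq=a$. Therefore $N\subset R''\cap\CC=R$. Since $q\in R'$, the algebra $N$ is an ideal of $R$.

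Finally, $0\neq q\le P_{k-1}$ implies $N\cA_{k-1}\cdots\cA_0G\ne0$. The inductive hypothesis for $N\subset\cA_{k-1}$ yields a nonzero product $M=N\cA_rN_r\cdots N_1\cA_0G$ with $r\equiv k-1$. As $F_1M=M$, we have $F\cA_kM\ne0$, and we put $N_{r+1}=N$.
\end{proof}

\subsection{From the core to the coefficient algebra}
We apply Lemma \ref{amalgam} to the crossed product of $\widetilde\OO$ by the gauge action. Concretely, let $\CC\subset\widetilde\OO\otimes\K(\ell^2\Z)$ be the closed span of the spaces $\widetilde\OO^{i-j}\otimes e_{ij}$, and let $R=\bigoplus_j\tA\otimes e_{jj}$. For $S\subset\Z$, let $\CC(S)$ be generated by $R$ and the spaces $X\otimes e_{j+1,j}$, $j\in S$. Then $\CC(\Z)=\CC$.

\begin{lem}\label{cover}
For every $S\subset\Z$, the pair $\CC(S)$, $\CC(\Z\setminus S)$ satisfies \textup{(T)}.
\end{lem}

\begin{proof}
Nondegenerate representations $\rho$ of $\CC$ correspond to covariant representations $(\pi,t)$ on graded spaces $\bigoplus_jH^j$, with $\pi(A)H^j\subset H^j$ and $t(X)H^j\subset H^{j+1}$. Here $\rho(x\otimes e_{j+1,j})$ is the restriction of $t(x)$ to $H^j$. A unitary $U\in\rho(R)'$ preserves the grading and commutes with $\pi(A)$. Let $U_S$ equal $U$ on $H^j$ for $j\in S$, and $1$ on the other summands. By \eqref{twist}, the pair $(\pi,U_{S+1}t(\cdot)U_S^*)$ is covariant, and it is graded. The corresponding representation equals $\Ad U\circ\rho$ on $\CC(S)$ and $\rho$ on $\CC(\Z\setminus S)$. The roles of $S$ and its complement are symmetric.
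\end{proof}

Every ideal of $R$ has the form $\bigoplus_jI_j\otimes e_{jj}$. If it is hereditary in $\CC$ and lies in $L\otimes\K(\ell^2\Z)$ for an ideal $L$ of $\OO$, then each $I_j$ is an ideal of $A$, contained in $L$ and hereditary in $\FF$. Ideals of $A$ that are hereditary in $\FF$ are reversible, because $K_\pm\subset\FF$.

\begin{lem}\label{findpath}
Let $N$ be an ideal of $A$ that is hereditary in $\FF$, and let $n\ne0$. Then $N\OO^nN$ is a Hilbert $A$-bimodule. If it is nonzero, it contains a nonzero isolated path of degree $n$.
\end{lem}

\begin{proof}
Both inner products take values in $N\FF N=N$. Apply Lemma \ref{amalgam} with $\cA_0=\CC(2\Z)$, $\cA_1=\CC(2\Z+1)$, $G=N\otimes e_{00}$ and $F=N\otimes e_{nn}$. Each $\cA_i$ is a direct sum of copies of $\LL$. Expanding the resulting product in matrix entries, we find
\[
0\ne W=NZ_rI_r\cdots I_1Z_0N\subset N\OO^nN,
\]
with reversible ideals $I_j$ and $Z_j\in\{\tA,X,X^*,K_+,K_-\}$. A factor $\tA$ can be removed by intersecting the two adjacent ideals. So $W$ is a path of degree $n$. It is isolated because $WW^*$ is an ideal of $N$.
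\end{proof}

Step 1 of the next proof is a near-inclusion argument. Mukohara and Suzuki use one of the same kind for projections in minimal Cuntz--Pimsner algebras \cite[Section 3]{MS}.

\begin{prop}\label{descent}
Suppose that $n>0$ and that $\OO^n$ is periodic over $\FF$. Then there is an ideal $L$ of $\OO$ with the following properties. The set $\NN$ of nonzero ideals of $A$ that lie in $L$ and are hereditary in $\FF$ is nonempty. For every $N\in\NN$, the bimodule $N\OO^nN$ is nonzero, and all its nonzero closed sub-bimodules are periodic over $A$.
\end{prop}

\begin{proof}
Choose an atomic realization of $\OO^n$ over $\FF$. Lemma \ref{phase} gives a norm-one $y\in\OO^n$ and a diagonal unitary $w$ with $\|y-w|y|\|<1/5$. This inequality survives small perturbations of $y$. So we may assume that $y$ is a finite sum of words of degree $n$ and length at most $\ell$ in elements of $X\cup X^*$. Put
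\[
f=(|y|-4/5)_+,\qquad D=\overline{f\FF f}\ne0,\qquad L=\OO D\OO .
\]
For $x\in D$, both $\|yx-wx\|$ and $\|y^*x-w^*x\|$ are at most $\frac25\|x\|$. As $w$ commutes with $\FF$, we get, for $x\in D$ and $a\in D_1^+$,
\begin{equation}\label{near}
\|yxy^*-x\|\le\tfrac45\|x\|,\qquad\|y^*xy-x\|\le\tfrac45\|x\|,\qquad\|aya\|\ge\tfrac35.
\end{equation}

\emph{Step 1: $D\otimes e_{00}$ lies in both $\CC((-\infty,\ell))$ and $\CC([-\ell,\infty))$.} Put
\[
B_k=\{x\in\FF:x\otimes e_{00}\in\CC((-\infty,k))\},\qquad D_k=D\cap B_k.
\]
The $C^*$-algebras $B_k$ increase and have dense union in $\FF$. Both $y\otimes e_{n0}$ and $y\otimes e_{0,-n}$ belong to $\CC([-\ell,\ell))$. Hence $f\in B_\ell$, and $\bigcup_kD_k$ is dense in $D$.

Let $k\ge\ell$ and $x\in D_{k+n}$. Shifting indices gives $x\otimes e_{-n,-n}\in\CC((-\infty,k))$, and so $yxy^*\in B_k$. With $f_j=(f/\|f\|)^{1/j}$, the elements $f_jyxy^*f_j$ lie in $D_k$. By \eqref{near}, the distance from $x$ to $D_k$ is thus at most $\frac45\|x\|$. Riesz's lemma gives $D_{k+n}=D_k$. Therefore $D=D_\ell$, which is the first inclusion. The second follows in the same way, using the intervals $[-k,\infty)$ and the identity
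\[
y^*xy\otimes e_{00}=(y\otimes e_{n0})^*(x\otimes e_{nn})(y\otimes e_{n0}).
\]

\emph{Step 2: $\NN$ is nonempty.} Let $p\ge2\ell$ be a multiple of $n$. By \eqref{near} and Lemma \ref{phase}, the map dual to $\OO^n$ fixes every $\pi\in\widehat\FF$ with $\pi(D)\ne0$. So does the map dual to $(\OO^n)^{p/n}\subset\OO^p$, whence $D\OO^pD\ne0$. By Step 1 and a shift of indices,
\[
G:=D\otimes e_{00}\subset\cA_0:=\CC((-\infty,\ell)),\qquad F:=D\otimes e_{pp}\subset\cA_1:=\CC([\ell,\infty)).
\]
These subalgebras are hereditary in $\CC$, and $F\CC G\ne0$. In Lemma \ref{amalgam} the number $r$ is now odd. So there is a nonzero ideal $N_1$ of $R$, hereditary in $\CC$ and contained in $L\otimes\K(\ell^2\Z)$. Any nonzero component of $N_1$ belongs to $\NN$.

\emph{Step 3: periodicity.} Let $N\in\NN$. Since $N\subset L$, there are $j\in\Z$ and a norm-one element $c\in N\OO^jD$. Then $cc^*\in N$ and $cyc^*\in N\OO^nN$. Let $D'\subset N$ be the hereditary subalgebra generated by $(cc^*-1/2)_+$. For positive $a\in D'$ of norm one, the element $d=(c^*a^2c)^{1/2}$ lies in $D$, and $\|d\|^2=\|acc^*a\|\ge1/2$. By \eqref{near},
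\[
\|a\,cyc^*a\|=\|dyd\|\ge3/10.
\]
So $N\OO^nN$ is periodic, and in particular nonzero. If $W$ is a nonzero closed sub-bimodule of it, then $I=WW^*$ belongs to $\NN$ and $W=I\OO^nN\supset I\OO^nI$. Hence $W$ is periodic too.
\end{proof}

\subsection{Uniqueness, ideal structure and simplicity criteria}

\begin{thm}\label{core}
Let $X$ be any generalized correspondence. The core $\FF$ detects ideals in $\OO$ if and only if no isolated path of nonzero degree is periodic. In particular, if $X$ is aperiodic, or topologically free, then every representation of $\OO$ that is faithful on $\FF$ is faithful.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{necessity}. Suppose that $\FF$ does not detect ideals. By Theorem \ref{known} ii), some $\OO^n$ with $n>0$ is periodic. Take $N\in\NN$ as in Proposition \ref{descent}. By Lemma \ref{findpath}, $N\OO^nN$ contains a nonzero isolated path of degree $n$, and by Proposition \ref{descent} this path is periodic.
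\end{proof}

To describe ideals we need quotients. For an ideal $I$ of $A$, let $X_I$ be the closed $K_+$-$K_-$-bimodule generated by $IX$ and $XI$. We call $I$ \emph{invariant} if
\[
\{a\in J_+:aX\subset X_I\}\subset I\quad\text{and}\quad\{a\in J_-:Xa\subset X_I\}\subset I.
\]

\begin{lem}\label{quotient}
The invariant ideals are exactly the intersections of $A$ with ideals of $\OO$. If $I$ is invariant, then $X/X_I$, with the images of $J_\pm$, is a generalized correspondence over $A/I$, and its algebra is $\OO/\OO I\OO$.
\end{lem}

\begin{proof}
If $I=L\cap A$, then $X_I\subset L$. For $a\in J_+\subset K_+$ with $aX\subset L$ we get $a\in\overline{aK_+}\subset L$, and similarly for $J_-$. So $I$ is invariant.

Conversely, let $I$ be invariant. By the Rieffel correspondence, $X/X_I$ is an equivalence bimodule between quotients of $K_+$ and $K_-$, and $A/I$ acts on it. Invariance says that the images of $J_\pm$ act faithfully, so they satisfy \eqref{ideals}. Covariant representations of $X/X_I$ are the same as covariant representations of $X$ that vanish on $I$. This identifies the algebra. By Proposition \ref{extension} it contains $A/I$, so $\OO I\OO\cap A=I$.
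\end{proof}

\begin{thm}\label{main}
Let $X$ be any generalized correspondence over $A$; for instance, let $\OO=C^*(A,\VV,\HH)$ for an arbitrary interaction.
\begin{itemize}
\item[i)] Every representation of $\OO$ that is faithful on $A$ is faithful if and only if $A$ detects gauge-invariant ideals and $X$ is aperiodic.
\item[ii)] The map $L\mapsto L\cap A$ is a lattice isomorphism from the ideals of $\OO$ onto the invariant ideals of $A$ if and only if $A$ separates gauge-invariant ideals and $X/X_I$ is aperiodic for every invariant ideal $I\neq A$.
\item[iii)] The algebra $\OO$ is simple if and only if it has no nontrivial gauge-invariant ideals and no path of nonzero degree is trivial.
\end{itemize}
\end{thm}

\begin{proof}
i) The first condition is clearly necessary, and the second is necessary by Proposition \ref{necessity}. Assume both, and let $L\ne0$ be an ideal. By Theorem \ref{core}, $L\cap\FF\ne0$. This intersection generates a nonzero gauge-invariant ideal inside $L$, which meets $A$.

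ii) By Lemma \ref{quotient}, the map is onto. It is injective if and only if each ideal $L$ is generated by $L\cap A$, that is, if and only if $A/I$ detects ideals in $\OO/\OO I\OO$ for every invariant $I$. In that case its inverse $I\mapsto\OO I\OO$ preserves order. Likewise, $A$ separates gauge-invariant ideals if and only if each $A/I$ detects gauge-invariant ideals in $\OO/\OO I\OO$. For $I=A$ both detection properties say that the quotient is zero. For $I\neq A$ apply i).

iii) Necessity follows from i), since trivial bimodules are periodic. Suppose that $\OO$ has no nontrivial gauge-invariant ideals but is not simple. By Theorem \ref{known} iii), $\OO^n\cong\FF$ for some $n>0$. Proposition \ref{descent} then gives $N\in\NN$, and $N\OO^nN\cong N\FF N=N$. The path provided by Lemma \ref{findpath} is a nonzero sub-bimodule of $N\OO^nN$, so it is trivial.
\end{proof}

\begin{rem}
For an interaction, $A$ generates $\OO$ as an ideal. The first condition in iii) then means that $A$ detects gauge-invariant ideals and has no nontrivial invariant ideals. For a corner interaction $A=\FF$ separates gauge-invariant ideals, so by Remark \ref{TF} the theorem contains \cite[Theorem 2.20]{Kw}.
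\end{rem}

\section{Cuntz--Pimsner algebras and free group actions}\label{applications}

We now make Theorems \ref{core} and \ref{main} explicit for $C^*$-correspondences. We then show that the conditions on gauge-invariant ideals in Theorem \ref{main} are needed.

\subsection{Cycles without entrances}
Let $X$ be any $C^*$-correspondence over $A$, with left action $\phi$. Let $J$ be an ideal in Katsura's ideal $J_X=\phi^{-1}(\K(X))\cap(\ker\phi)^\perp$. We view $X$ as a generalized correspondence with
\[
K_+=\K(X),\qquad J_+=J,\qquad K_-=J_-=\langle X,X\rangle.
\]
Then $\OO$ is the relative Cuntz--Pimsner algebra $\OO(J,X)$, and for $J=J_X$ it is $\OO_X$. With $X^0=A$, we have $X^k\cong X^{\otimes k}$. For $n\ge0$, the space $\OO^n$ is the closed span of the spaces $X^{k+n}X^{*k}$, $k\ge0$.

\begin{defn}
A \emph{cycle without entrances} in $J$, of length $n\geq1$, is a sequence $I_0,I_1,\dots,I_n=I_0$ of nonzero ideals contained in $J$ such that
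\[
\phi(I_j)=\K(I_jX)\quad\text{and}\quad\langle X,I_jX\rangle=I_{j+1},\qquad0\le j<n.
\]
Repetitions are allowed. Each $I_jX$ is an $I_j$-$I_{j+1}$ equivalence bimodule. We call the cycle \emph{periodic}, or \emph{trivial}, if the $I_0$-$I_0$ equivalence bimodule $I_0X^{\otimes n}$ is so.
\end{defn}

For the correspondence of a directed graph, the vertices along a cycle without entrances give such a sequence, and it is trivial. With the orientation used in \cite{Kw}, these are the loops without exits.

\begin{lem}\label{cycles}
If $(I_j)$ is a cycle without entrances of length $n$, then $I_0X^n$ is an isolated path of degree $n$. Conversely, if $n>0$ and $\OO^n$ is periodic over $\FF$, then there is a periodic cycle without entrances of length $n$ with $I_0X^n=I_0\OO^nI_0$.
\end{lem}

\begin{proof}
In $\OO$ the definition reads $I_jXX^*I_j=I_j$ and $X^*I_jX=I_{j+1}$. Thus each $I_j$ is reversible, and $I_0X^n=I_0XI_1\cdots XI_n$ is a path. Going around the cycle, we get $I_0X^kX^{*k}I_0=I_0$ for all $k$ by induction. So $I_0$ is hereditary in $\FF$.

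For the converse, take $L$ and $M\in\NN$ as in Proposition \ref{descent}. Then $MX^{k+n}X^{*k}M\ne0$ for some $k$. The ideal $N=X^{*k}MX^k$ of $A$ lies in $L$. It is hereditary in $\FF$, since $N\FF N\subset X^{*k}M\FF MX^k=N$. As $MX^k=MX^kN$, the space $Y=NX^nN$ is nonzero. So $N\in\NN$, and the sub-bimodule $Y$ of $N\OO^nN$ is periodic.

By Lemma \ref{phase}, $\widehat Y$ is the identity on $\widehat{I_0}$ for some nonzero ideal $I_0\subset N$. Hence $W=I_0Y$ satisfies $WW^*=W^*W=I_0$. It follows that $W=I_0\OO^nI_0$, which is periodic. Moreover,
\[
W\subset I_0X^n=W(W^*X^n)\subset WA=W,
\]
so $W=I_0X^n$.

Put $I_j=X^{*j}I_0X^j$. As above, these ideals are hereditary in $\FF$. They satisfy $X^*I_jX=I_{j+1}$ and $I_n=W^*W=I_0$, so they are nonzero. For $j<n$ we have $X^{*j}W\subset X^{n-j}$. Hence $I_j=(X^{*j}W)(X^{*j}W)^*\subset K_+\OO$. Using an approximate unit of $K_+$, we get $I_j\subset K_+I_j\subset K_+$. Therefore $I_j\subset A\cap K_+=J$, and heredity gives $I_j=I_jK_+I_j$.
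\end{proof}

For $J=J_X$, an ideal $I$ is invariant exactly when $\langle X,IX\rangle\subset I$ and every $a\in J_X$ with $aX\subset XI$ lies in $I$. We use two results of Katsura. First, $A$ detects gauge-invariant ideals in $\OO_X$ \cite[Theorem 6.4]{Ka}. Second, the quotients of $\OO_X$ by gauge-invariant ideals are precisely the algebras $\OO(J',X/XI)$, where $I$ is invariant and $J'$ is an ideal between the image of $J_X$ and $J_{X/XI}$; see \cite[Theorem 8.6 and Section 11]{Ka2}, and also \cite{Fr}.

\begin{thm}\label{CP}
Let $X$ be any $C^*$-correspondence over any nonzero $C^*$-algebra $A$.
\begin{itemize}
\item[i)] The core detects ideals in $\OO(J,X)$ if and only if there is no periodic cycle without entrances in $J$. For $J=J_X$, this holds if and only if every representation of $\OO_X$ that is faithful on $A$ is faithful.
\item[ii)] All ideals of $\OO_X$ are gauge-invariant if and only if, for every invariant ideal $I$, the correspondence $X/XI$ has no periodic cycle without entrances in $J_{X/XI}$.
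\item[iii)] The algebra $\OO_X$ is simple if and only if $A$ has no nontrivial invariant ideals and there is no trivial cycle without entrances in $J_X$.
\end{itemize}
\end{thm}

\begin{proof}
i) If there is a periodic cycle without entrances, the core does not detect ideals, by Lemma \ref{cycles} and Proposition \ref{necessity}. The converse follows from Theorem \ref{known} ii) and Lemma \ref{cycles}. An ideal meeting the core contains a nonzero gauge-invariant ideal, so for $J=J_X$ it meets $A$.

ii) For an ideal $L$, put $L_0=\bigcap_z\gamma_z(L)$. The ideal $L/L_0$ of $\OO_X/L_0$ contains no nonzero gauge-invariant ideal, so it misses the core. On the other hand, nonzero gauge-invariant ideals always meet the core. Hence all ideals are gauge-invariant if and only if the core detects ideals in each quotient $\OO(J',X/XI)$. Now apply i), noting that a cycle in $J'$ is a cycle in $J_{X/XI}$ and that the value $J'=J_{X/XI}$ occurs.

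iii) By Lemma \ref{quotient} and Katsura's first result, $A$ has no nontrivial invariant ideals if and only if $\OO_X$ has no nontrivial gauge-invariant ideals. Assume this. A trivial cycle without entrances rules out simplicity by i). Conversely, if $\OO_X$ is not simple, then $\OO^n\cong\FF$ for some $n>0$ by Theorem \ref{known} iii). Lemma \ref{cycles} gives a cycle with $I_0X^n=I_0\OO^nI_0\cong I_0\FF I_0=I_0$.
\end{proof}

If $A$ is separable or of Type I, a cycle is periodic exactly when the homeomorphism of $\widehat{I_0}$ dual to $I_0X^{\otimes n}$ fixes a nonempty open set pointwise. This follows from Lemma \ref{phase} and Theorem \ref{known} i).

\begin{cor}
Let $(\VV,\HH)$ be an interaction for which at least one of $\VV(A)$, $\HH(A)$ is hereditary. Then the uniqueness property, gauge invariance of all ideals, and simplicity of $C^*(A,\VV,\HH)$ are characterized by Theorem \ref{CP}.
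\end{cor}

\begin{proof}
Replacing $s$ by $s^*$ if necessary, assume that $\HH(A)$ is hereditary. Its unit is the projection $p=\HH(1)$ \cite[Lemma 2.5]{Kw}, so $\HH\VV(a)=pap$. Hence $\lambda_-$ identifies the ideal $ApA$ with the basic construction $K_-$. So $X$ is a $C^*$-correspondence, with $\langle asb,csd\rangle=b^*\HH(a^*c)d$, and $C^*(A,\VV,\HH)=\OO_X$.
\end{proof}

\subsection{Interactions arising from free group actions}
Let $\alpha_1,\alpha_2$ be automorphisms of a unital $C^*$-algebra $B$. They define an action of the free group $\F_2$. Let $u_1,u_2$ be the canonical unitaries in the full crossed product $B\rtimes\F_2$. On $A=B\oplus B$ define
\begin{align*}
\VV(a_1,a_2)&=(b,b),&b&=\tfrac12\big(\alpha_1(a_1)+\alpha_2(a_2)\big),\\
\HH(a_1,a_2)&=\big(\alpha_1^{-1}(c),\alpha_2^{-1}(c)\big),&c&=\tfrac12(a_1+a_2).
\end{align*}
Direct substitution shows that $(\VV,\HH)$ is an interaction.

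\begin{prop}\label{free}
We have $C^*(A,\VV,\HH)\cong M_2(B\rtimes\F_2)$. Suppose that $B=C(\Omega)$ and that the action on $\Omega$ is free and minimal. Then the interaction is topologically free and has no nontrivial invariant ideals. Moreover, $A$ detects gauge-invariant ideals if and only if $B\rtimes\F_2=B\rtimes_r\F_2$. This equality can fail, and then $C^*(A,\VV,\HH)$ is not simple and does not have the uniqueness property.
\end{prop}

\begin{proof}
Both basic constructions are $M_2(B)$. We may identify $X$ with $M_2(B)$, where
\[
\lambda_+(a)=\diag(a_1,a_2),\quad\lambda_-(a)=\diag(\alpha_1(a_1),\alpha_2(a_2)),\quad s=\tfrac12\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Here $J_\pm=A$. A unital covariant representation has the form $t(x)=\pi_+(x)U$. In this formula $\pi_+$ is any unital representation of $M_2(B)$, and $U=t(1)$ is any unitary with $U\pi_+(\lambda_+(a))U^*=\pi_+(\lambda_-(a))$. Such a $U$ is diagonal, and its entries implement $\alpha_1$ and $\alpha_2$. This gives the isomorphism. Under it $X=M_2(B)\diag(u_1,u_2)$ and $\gamma_z(u_i)=zu_i$.

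Now let the action on $\Omega$ be free and minimal. A path of degree $n$ is a sum of spaces $Iu_g\otimes e_{ij}$, where $I$ is an ideal of $B$ and $g\in\F_2$ has exponent sum $n$. If $n\ne0$, then $g\ne1$, so the dual map has no fixed points. An ideal of $M_2(B\rtimes\F_2)$ meets $A$ in $I\oplus I$ for an $\F_2$-invariant ideal $I$, so $0$ and $A$ are the only invariant ideals.

By \cite[Theorem 1]{AS}, every ideal of $B\rtimes\F_2$ that misses $B$ lies in the kernel of the regular representation. This kernel is gauge-invariant and misses $B$, which proves the equivalence.

Finally, let a dense copy of $\F_2$ act on $\Omega=SU(2)$ by translations. This action is free and minimal. In the Koopman representation for the Haar measure, $u_1+u_1^*+u_2+u_2^*$ has norm $4$. In the reduced crossed product its norm is less than $4$, since $\F_2$ is not amenable.
\end{proof}

\begin{rem}
For $B=\C$ we get $M_2(C^*(\F_2))$. The path $\C u_1\otimes e_{11}$ is trivial, but no nonzero ideal of $A=\C^2$ is hereditary in the core. By Theorem \ref{core}, the core detects ideals although $X$ is not aperiodic. So the word ``isolated'' cannot be omitted from that theorem.
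\end{rem}

\end{document}
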